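\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The inequalities of Rogozin, Riesz and Pollard\\ on nonabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a form of Rogozin's convolution inequality on every second countable
unimodular locally compact group: a product of independent random elements is
less concentrated than an explicit sum of uniform variables on the line. The
group enters only through the mass that the factors give to cosets of compact
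open subgroups. For discrete groups we obtain exact bounds. In particular,
$\Z$ is extremal among all torsion-free groups, and $\Z/p\Z$ among all groups
with no nontrivial subgroup of order less than the prime $p$. These results
follow from a sharp theorem on Riesz's rearrangement inequality: if three sets
violate it by $\delta$, then each of them has measure at least $2\sqrt\delta$,
up to an arbitrarily small error, in a coset of a compact open subgroup. We
also extend Pollard's theorem on popular sums to arbitrary groups.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper $G$ is a second countable, unimodular, locally compact group with
identity $e$ and a fixed Haar measure $|\cdot|$. Discrete groups carry the
counting measure. For a $G$-valued random variable $X$, let $M(X)$ be the
essential supremum of its density, or $\infty$ if there is no density. We also
put
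\[
Q(X)=\sup\{\PP(X\in\gamma H):\ \gamma\in G,\ H\text{ a compact open subgroup}\},
\]
with $Q(X)=0$ if $G$ has no such subgroup. Thus $Q=0$ on $\R$, while $Q=M$ on a
torsion-free discrete group. Our first result compares $G$ with the real line.

\begin{thm}\label{thm:LC}
Let $X_1,\dots,X_n$ be independent $G$-valued random variables. Let
$U_1,\dots,U_n$ be independent and uniform on centred real intervals of lengths
\[
\ell_i=\frac{1-Q(X_i)}{M(X_i)},
\]
with $U_i=0$ if $\ell_i=0$. Then for every Borel set $B\subseteq G$,
\begin{equation}\label{eq:LC}
\PP(X_1\cdots X_n\in B)\le \PP\big(|U_1+\dots+U_n|\le |B|/2\big).
\end{equation}
In particular $M(X_1\cdots X_n)\le M(U_1+\dots+U_n)$.
\end{thm}

For $G=\R$ the last assertion is Rogozin's theorem \cite{Rog}. Its extension to
groups was taken up by Madiman, Melbourne and Xu \cite{MMX}. They reduced the
problem to essentially uniform distributions on unspecified sets, and solved the
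reduced problem on $\R^d$ and, for suitable parameters, on $\Z$. For general
groups they had no rearrangement inequality with which to carry out this second
step. We supply one.

On discrete groups the answer is exact. For $0<\alpha\le1$, let $L$ be a random
integer with values in $\{\lfloor1/\alpha\rfloor,\lceil1/\alpha\rceil\}$ and
$\EE(1/L)=\alpha$. Given $L$, let $V(\alpha)$ be uniform on the $L$ points
$-\frac{L-1}2,-\frac{L-3}2,\dots,\frac{L-1}2$.

\begin{thm}\label{thm:disc}
Let $G$ be discrete, and let $X_1,\dots,X_n$ be independent with
$Q(X_i)\le\alpha_i\le1$. Let $V_i$ be independent with the laws of
$V(\alpha_i)$. Then for every finite $B\subseteq G$,
\[
\PP(X_1\cdots X_n\in B)\le\PP\big(-|B|/2<V_1+\dots+V_n\le |B|/2\big).
\]
\end{thm}

If the numbers $l_i=1/\alpha_i$ are integers and $G$ has an element $\gamma$ of
infinite order, the bound is attained, for each value of $|B|$, by taking $X_i$
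uniform on $\{\gamma,\dots,\gamma^{l_i}\}$. We do not claim that it is attained
for other $\alpha_i$. There is a counterpart which applies to finite groups.

\begin{thm}\label{thm:p}
Let $p$ be a prime, and let $G$ be a discrete group with no nontrivial subgroup
of order less than $p$. Let $X_1,\dots,X_n$ be independent with
$M(X_i)\le1/l_i$ for integers $1\le l_i\le p$. Let $W_i$ be independent and
uniform on $\{1,\dots,l_i\}\subseteq\Z/p\Z$. If $|B|\le p$, then
\[
\PP(X_1\cdots X_n\in B)\le\max_I\PP(W_1+\dots+W_n\in I),
\]
where $I$ runs over the intervals of length $|B|$ in $\Z/p\Z$.
\end{thm}

On $\Z$ and $\Z/p\Z$ themselves, such bounds belong to the rearrangement theory
of Hardy, Littlewood and Gabriel \cite[Chapter X]{HLP}, Leader and Radcliffe
\cite{LR}, and Lev \cite{Lev}; see \cite{MWW} for their entropic forms. The
variables $V(\alpha)$ are the extremizers in Ju\v skevi\v cius' sharp
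Kolmogorov--Rogozin inequality on the line \cite{Jus}. Nonabelian
Littlewood--Offord theory was initiated by Tiep and Vu \cite{TV}, and optimal
bounds for factors taking two values are due to Ju\v skevi\v cius and
\v Semetulskis \cite{JS}.

All three theorems come from inequalities for three functions. For integrable
$f,g,h:G\to[0,1]$, with integrals $a,b,c$, define
\[
T(f,g,h)=\iint f(u)g(v)h(uv)\,du\,dv,\qquad
\kappa(f)=\sup_{\gamma,H}\int_{\gamma H}f .
\]
Here $H$ again runs over compact open subgroups, and $\sup\emptyset=0$. We
identify sets with their indicators. Let $\Lambda(a,b,c)$ be the value of $T$
on centred real intervals of lengths $a,b,c$, and call
\[
\delta(f,g,h)=T(f,g,h)-\Lambda(a,b,c)
\]
the \emph{excess} of the triple. Riesz's inequality \cite{Rie} says that
$\delta\le0$ on $\R$.

\begin{thm}\label{thm:riesz}
For all integrable $f,g,h:G\to[0,1]$,
\[
T(f,g,h)\le\Lambda(a,b,c)+\tfrac14\min\{\kappa(f),\kappa(g),\kappa(h)\}^2 .
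\]
\end{thm}

The minimum is essential for our applications, where two of the three functions
are beyond our control. In a finite group the theorem gives nothing, since $H$
may be the whole group. The next result bounds the subgroup from above as well.

\begin{thm}\label{thm:size}
Let $A,B,C$ be finite subsets of any group, with excess $\delta>0$ for the
counting measure. Then there is a finite subgroup $H$ with
\[
2\sqrt\delta\le|H|\le\frac{|A|+|B|+|C|}2-\sqrt\delta .
\]
\end{thm}

\begin{cor}\label{cor:pollard}
Let $A,B$ be finite subsets of any group, let $r=\one_A*\one_B$, and let
$t$ be an integer with $0\le t\le\min(|A|,|B|)$. If no nontrivial subgroup has
order less than $p\le\infty$, then
\begin{equation}\label{eq:pollard}
\sum_w\min\{r(w),t\}\ge t\min\{p,\ |A|+|B|-t\}.
\end{equation}
More precisely, if the sum is less than $t(|A|+|B|-t)$, then for some
nontrivial finite subgroup $H$ it is at least
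$\max\{t|H|,\ t(|A|+|B|-t)-|H|^2/4\}$.
\end{cor}

For $\Z/p\Z$ this is Pollard's theorem \cite{Pol}. Extensions to abelian groups
were given by Green and Ruzsa \cite{GR}, Hamidoune and Serra \cite{HS}, and
Grynkiewicz \cite{Gry}. In arbitrary groups, the case $t=1$ goes back to
Kemperman \cite{Kem} and Olson \cite{Ols}, and Dicks and Ivanov \cite{DI}
treated $t=2$. To our knowledge \eqref{eq:pollard} is new for general $t$, even
in torsion-free groups.

The closest predecessor of Theorem~\ref{thm:riesz} is due to Satomi
\cite{Sat1,Sat2}, following Tao \cite{Tao} in the compact connected case; see
also \cite{CI}. Satomi's theorem gives $\delta\le0$ when $a+b$ does not exceed
the measure of any open subgroup. This covers Theorem~\ref{thm:riesz}, and hence
Theorem~\ref{thm:LC}, for groups without compact open subgroups. For those
groups one also knows the sharp Brunn--Minkowski inequality \cite{JTZ,JT} and
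the sharp Young inequality \cite{WY}. None of these results improves on the
trivial bounds when $G$ is discrete or totally disconnected, which is the main
case of interest here.

Our proofs use the supermodularity of $T$ under unions and intersections of
translates, as do \cite{Ruz,Tao,Sat1}. In a connected group one can move a
translate continuously until the overlap has a prescribed size. In place of
continuity we use minimal configurations, in the spirit of the atoms of Mader
\cite{Mad} and Hamidoune \cite{Ham}. The new point is to minimize over all three
functions together. The translations with large overlap then generate a compact
subgroup, and a counting argument shows that there are many of them.

Section~\ref{sec:triples} gives examples and proves the inequalities for three
functions. Section~\ref{sec:major} iterates them to obtain
Theorems~\ref{thm:LC}--\ref{thm:p}. Section~\ref{sec:quant} records explicit
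consequences.

\section{Minimal triples}\label{sec:triples}

For a triple with integrals $a,b,c$ we always write
\[
s=\frac{a+b+c}2,\qquad x=s-c,\qquad y=s-b,\qquad z=s-a,
\]
so that $a=x+y$, $b=x+z$ and $c=y+z$. We call the triple \emph{triangular} if
$x,y,z\ge0$. In that case
\begin{equation}\label{eq:Lambda}
\Lambda(a,b,c)=xy+yz+zx=ab-x^2=ac-y^2=bc-z^2 .
\end{equation}
Otherwise $\Lambda=\min(ab,ac,bc)$. Since always $T\le\min(ab,ac,bc)$,
\begin{equation}\label{eq:eta}
\delta>0\quad\Longrightarrow\quad \min(x,y,z)\ge\sqrt\delta .
\end{equation}
With $\check f(u)=f(u^{-1})$, unimodularity gives
\begin{equation}\label{eq:sym}
T(f,g,h)=T(\check f,h,g)=T(\check g,\check f,\check h).
\end{equation}
Also $\kappa(\check f)=\kappa(f)$, because a right coset of a subgroup is a left
coset of a conjugate. We may therefore permute the roles of the three functions.

\subsection{Examples}

\begin{ex}
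On $\Z$, three suitably placed intervals whose lengths are triangular with odd
sum have excess $1/4$. Their products with a compact group $K$ have excess
$|K|^2/4$ in $\Z\times K$. So Theorem~\ref{thm:riesz} and the lower bound in
Theorem~\ref{thm:size} are attained. In $\Z/p\Z$, suitably placed intervals with
$s\ge p+1$ have excess $(s-p)^2$. So the upper bound in Theorem~\ref{thm:size}
is attained too.
\end{ex}

\begin{ex}
Let every $X_i$ be uniform on $\{1,\dots,l\}\subseteq\Z$, so that $\ell_i=l-1$.
The sum takes $n(l-1)+1$ values. Letting $n\to\infty$, we see that \eqref{eq:LC}
fails with any larger common length. Thus the factor $1-Q$ cannot be increased
at any of the points $Q=1/l$.
\end{ex}

\begin{ex}
Unimodularity cannot be dropped. On a connected nonunimodular group with left
Haar measure we have $Q=0$. Replacing $(X_1,X_2)$ by $(X_1\gamma,\gamma^{-1}X_2)$
preserves the product and can make $M(X_1)$ arbitrarily small.
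\end{ex}

\subsection{Proof of the Riesz inequality}

Fix an integrable $f:G\to[0,1]$ with integral $a$, and a number $0<t<a$. By a
\emph{pair} we mean $D=(g,h)$ with $g,h:G\to[0,1]$ integrable. If their
integrals are $b,c$, put
\[
|D|=b+c,\qquad E(D)=T(f,g,h)-tc-(a-t)(b-t).
\]
Maxima $\vee$ and minima $\wedge$ of pairs are taken pointwise in each
coordinate. Write $D_\gamma(v)=D(v\gamma)$, and $D_F=\bigvee_{\gamma\in F}D_\gamma$
for finite nonempty $F\subseteq G$.

\begin{lem}\label{lem:E}
The functional $E$ has the following properties.
\begin{enumerate}
\item[(i)] $E(D_\gamma)=E(D)\le t(a-t)$.
\item[(ii)] $E(D\vee D')+E(D\wedge D')\ge E(D)+E(D')$.
\item[(iii)] If $b\ge t$ or $c\ge a-t$, then $E(D)\le\delta(f,g,h)$. For a
triangular triple, $E(D)=\delta(f,g,h)-(x-t)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from right invariance and $T\le a\min(b,c)\le tc+(a-t)b$. For
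(ii), integrate the numerical inequality
$(g\vee g')(h\vee h')+(g\wedge g')(h\wedge h')\ge gh+g'h'$.

For (iii), we have $\delta-E=tc+(a-t)(b-t)-\Lambda$. In the triangular case this
is $(x-t)^2$. If $c\ge a+b$ it is $t(c-a-b+t)\ge0$, and if $b\ge a+c$ it is
$(a-t)(b-c-t)\ge0$. If $a\ge b+c$ it is $-(b-t)(c-a+t)$. Here one of the two
brackets is nonnegative and their sum is nonpositive, so again $\delta\ge E$.
\end{proof}

The subgroup comes from the next lemma.

\begin{lem}\label{lem:subgroup}
Let $D=(g,h)$ with $\int g>t$, and let $\varepsilon>0$. Suppose that
\begin{equation}\label{eq:minimal}
E(D')-\varepsilon|D'|\le E(D)-\varepsilon|D|
\end{equation}
for every pair $D'=(g',h')$ of the form $D\wedge D_F$ with $\int g'\ge t$. Put
$\rho=a-f*g\ge0$. Then there is a compact open subgroup $H$ such that
\[
\rho(w)+\rho(w')>a-t\qquad\text{whenever }wH\ne w'H .
\]
\end{lem}

\begin{proof}
Let $S=\{\gamma:\int g\wedge g_\gamma\ge t\}$. This set is symmetric. It is a
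neighbourhood of $e$, since translation is continuous in $L^1$. Let $H$ be the
open subgroup it generates. As $f$ and $g$ take values in $[0,1]$,
\begin{align*}
\int g\wedge g_{w^{-1}w'}&=\int g(u^{-1}w)\wedge g(u^{-1}w')\,du\\
&\ge\int f(u)\big(g(u^{-1}w)+g(u^{-1}w')-1\big)\,du=a-\rho(w)-\rho(w').
\end{align*}
So $\rho(w)+\rho(w')\le a-t$ implies $w^{-1}w'\in H$.

It remains to prove that $H$ is compact. The functional
$\tilde E=E-\varepsilon|\cdot|$ is invariant and satisfies
Lemma~\ref{lem:E}(ii). Let $F$ be finite and $\gamma\in FS$. Then
$D_F\wedge D_\gamma$ is a translate of $D\wedge D_{\gamma^{-1}F}$, and its first
coordinate has integral at least $t$. By \eqref{eq:minimal},
\[
\tilde E(D_{F\cup\{\gamma\}})\ge\tilde E(D_F)+\tilde E(D)-\tilde E(D_F\wedge D_\gamma)
\ge\tilde E(D_F).
\]
Starting from $\{e\}$, such steps lead to a superset of any given finite subset
of $H$. Lemma~\ref{lem:E}(i) now gives
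\[
\varepsilon|D_F|\le t(a-t)-\tilde E(D)\qquad\text{for all finite }F\subseteq H .
\]
Take a compact set $K$ with $\int_Kg>0$. If the closed subgroup $H$ were not
compact, it would contain an infinite sequence $(\gamma_j)$ with the sets
$K\gamma_j^{-1}$ pairwise disjoint. Then
$|D_{\{\gamma_1,\dots,\gamma_j\}}|\ge j\int_Kg$ would be unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riesz}]
Let $\tau_0=(f_0,g_0,h_0)$ have excess $\delta_0>0$. By \eqref{eq:sym} it is
enough to show $\kappa(h_0)\ge2\sqrt{\delta_0}$. Write $|\tau|$ for the sum of
the three integrals of a triple $\tau$, and fix $0<\varepsilon<\delta_0/|\tau_0|$.

We first pass to a minimal triple by Ekeland's argument \cite{Eke}. Write
$\tau'\preceq\tau$ if $\tau'\le\tau$ pointwise and
$\delta(\tau')-\varepsilon|\tau'|\ge\delta(\tau)-\varepsilon|\tau|$. Choose
$\tau_{j+1}\preceq\tau_j$ with $|\tau_{j+1}|$ within $2^{-j}$ of
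$\inf\{|\tau'|:\tau'\preceq\tau_j\}$. The sequence decreases to a triple
$\tau=(f,g,h)$, and $\tau\preceq\tau_j$ for all $j$ by dominated convergence.
Any $\tau'\preceq\tau$ has $|\tau'|\ge|\tau_{j+1}|-2^{-j}$ for all $j$, so it
equals $\tau$ almost everywhere. Hence
\begin{equation}\label{eq:eke}
\delta(\tau')-\varepsilon|\tau'|\le\delta(\tau)-\varepsilon|\tau|
\qquad\text{for all }\tau'\le\tau .
\end{equation}
Moreover $\delta:=\delta(\tau)\ge\delta_0-\varepsilon|\tau_0|>0$.

Let $a,b,c,x,y,z$ refer to $\tau$. By \eqref{eq:eta}, $x,y,z>0$. Replacing
$\tau$ by $(\check g,\check f,\check h)$ if necessary, which does not change
$\kappa(h)$, we assume $y\le z$. Take $t=x$ and $D=(g,h)$. Then
\eqref{eq:minimal} follows from \eqref{eq:eke} and Lemma~\ref{lem:E}(iii). Let
$H$ and $\rho$ be as in Lemma~\ref{lem:subgroup}.

The function $f*g$ is continuous and vanishes at infinity, so $\rho$ attains its
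minimum $\nu\ge0$ at some point $w_0$. Outside $w_0H$ we have $\rho>y-\nu$. With
$k=\int_{w_0H}h$, formula \eqref{eq:Lambda} gives
\begin{equation}\label{eq:count}
y^2-\delta=ac-T(f,g,h)=\int\rho h\ \ge\ k\nu+(c-k)(y-\nu).
\end{equation}
Since $\int\rho h\ge c\nu$ and $c\ge2y$, we have $\nu<y/2$. The right side of
\eqref{eq:count} is affine in $\nu$, and its value at $y/2$ is $cy/2\ge y^2$.
Its value at $0$ is therefore at most $y^2-\delta$. That is,
$(y+z-k)y\le y^2-\delta$, and so
\[
\kappa(h_0)\ge k\ge z+\frac\delta y\ge y+\frac\delta y\ge2\sqrt\delta .
\]
Let $\varepsilon\to0$.
\end{proof}

\subsection{Removing the error term on discrete groups}

For the counting measure, integrality improves \eqref{eq:count} enough to
eliminate the term $\kappa^2/4$.

\begin{prop}\label{prop:weighted}
Let $G$ be discrete, and let $h_0:G\to[0,1]$ satisfy $\kappa(h_0)\le1$. Let
$A,B$ be finite sets of sizes $a,b$, and let $r=\one_A*\one_B$. Then for every
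integer $0\le t\le\min(a,b)$,
\[
\sum_w(r(w)-t)_+\,h_0(w)\le(a-t)(b-t).
\]
\end{prop}

\begin{proof}
Take a counterexample with $a+b$ least. By \eqref{eq:sym} we may assume
$a\le b$. Let $\Delta(t)$ be the left side minus the right side, and choose the
integer $t\in[0,a]$ to maximize it. Since $\Delta(0)\le0$ and $\Delta(a)=0$, we
have $0<t<a$. Put
\[
i=a-t,\qquad j=b-t,\qquad h=h_0\one_{\{r>t\}},\qquad c=\sum h ,
\]
so that $1\le i\le j$. We have $\Delta(t+1)=\Delta(t)-c+(i+j-1)$ and
$\Delta(t-1)\ge\Delta(t)+c-(i+j+1)$. Hence
\begin{equation}\label{eq:c}
i+j-1\le c\le i+j+1 .
\end{equation}

Take $f=\one_A$ and $D=(\one_B,h)$, so that $E(D)=\Delta(t)>0$. Consider
$D'=(\one_{B'},h')\le D$ with $|B'|\ge t$. If $B'\ne B$, then $E(D')\le0$ by
minimality. If $B'=B$, then $E(D)-E(D')\ge|D|-|D'|$, since $r-t\ge1$ on the
support of $h$. So \eqref{eq:minimal} holds for small $\varepsilon$, and
Lemma~\ref{lem:subgroup} applies.

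Let $\nu$ be the minimum of the integer-valued function $\rho=a-r$. Outside one
coset of a finite subgroup, $\rho\ge\mu:=\max(\nu,i+1-\nu)$. The mass of $h$ on
that coset is at most $1$. Therefore
\begin{equation}\label{eq:count2}
i(c-j)-\Delta(t)=\sum\rho h\ge\nu+(c-1)\mu .
\end{equation}

Suppose $c\ge2$. Since $\nu+\mu\ge i+1$ and $\mu\ge(i+1)/2$, the right side is
at least $c(i+1)/2$. This gives $c(i-1)>2ij$. But \eqref{eq:c} gives
$c(i-1)\le(2j+1)(i-1)<2ij$, a contradiction.

Suppose $c<2$. Then $i=j=1$ by \eqref{eq:c}, so $\rho=0$ on the support of $h$.
This support is nonempty, so $\nu=0$, and it lies in the exceptional coset. Thus
$c\le1$, and the equality in \eqref{eq:count2} gives $\Delta(t)=c-1\le0$, again
a contradiction.
\end{proof}

\subsection{Bounding the subgroup}

To prove Theorem~\ref{thm:size} we must prevent the union of translates from
filling the whole group. This requires a different notion of large overlap.

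\begin{proof}[Proof of Theorem \ref{thm:size}]
We use induction on $2s=a+b+c$, and write $\eta=\sqrt\delta$. If some triple
with smaller $s$ has excess at least $\delta$, its subgroup serves for $(A,B,C)$
as well. So we assume that
\begin{equation}\label{eq:ind}
\text{every triple with smaller $s$ has excess less than $\delta$.}
\end{equation}
In particular every element of $A,B,C$ occurs in a solution of $uv=w$. By
\eqref{eq:sym} and \eqref{eq:eta} we may assume $\eta\le x\le y\le z$. For a
solution $uv=w$, replace the sets by $u^{-1}A$, $Bv^{-1}$, $u^{-1}Cv^{-1}$, so
that all three contain $e$. Let $G$ be the group they generate, and let
$N=|G|\le\infty$.

Suppose first that $N\le s$. Since $\one_A*\one_B\ge a+b-N$ on $G$,
\[
T(A,B,C)\le ab-(N-c)(a+b-N)=ab-x^2+(s-N)^2 .
\]
Thus $\eta\le s-N\le N/2$, and $H=G$ works. From now on $N>s$.

\medskip\noindent{\bf Construction of $H$.}
Regard a pair of sets $D'=(B',C')$, of sizes $b',c'$, as a subset of
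$G\sqcup G$. Write $D'\gamma=(B'\gamma,C'\gamma)$, and abbreviate
$T(D')=T(A,B',C')$ and $\delta(D')=\delta(A,B',C')$. Use $E$ with $f=\one_A$ and
$t=x$:
\[
E(D')=T(D')-yb'-xc'+xy .
\]
Let $D=(B,C)$, so that $E(D)=\delta$. If $|D'|\ge a$, then $E(D')\le\delta(D')$
by Lemma~\ref{lem:E}(iii). So \eqref{eq:ind} gives
\begin{equation}\label{eq:strict}
E(D')<\delta\qquad\text{whenever }a\le|D'|<|D| .
\end{equation}

Call a pair \emph{closed} if it contains every translate $D\gamma$ that meets it
in at least $a$ points. Start with $Y=D$. As long as $Y$ is not closed, adjoin a
translate which violates this condition. By \eqref{eq:strict} and
Lemma~\ref{lem:E}(ii), each step strictly increases $E(Y)$. Since $E$ is bounded
above and has values in $\frac14\Z$, the process stops. At every stage
$\delta(Y)\ge E(Y)\ge\delta$, so the sizes $b_Y,c_Y$ of the two parts of $Y$
satisfy $|b_Y-c_Y|<a$.

We claim that the complement of $Y$ always has at least $a$ points. Only finite
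$G$ needs attention, and the claim holds initially because $N>s$. Suppose it
first fails on passing from $Y$ to $Y\cup D\gamma$. This step adds at most
$|D|-a$ points, so $a\le|Y^c|<|D|$. Consider the $a$-regular bipartite graph on
$G\sqcup G$ which joins $v$ to $uv$ for $u\in A$. The number of edges leaving a
pair $D'$ is $\partial D'=a|D'|-2T(D')$. If $(a,b',c')$ is triangular,
\eqref{eq:Lambda} gives
\[
\delta(D')=\tfrac14\big(a^2+(b'-c')^2\big)-\tfrac12\partial D' .
\]
This formula applies to both $Y$ and $Y^c$, and gives them the same value. So
$\delta(Y^c)\ge\delta$, contrary to \eqref{eq:ind}. The claim follows.

Now let $Y$ be the final pair. By construction it is the smallest closed pair
containing $D$. Put $H=\{\gamma:D\gamma\subseteq Y\}$, a finite set. For
$\gamma\in H$ the pair $Y\gamma^{-1}$ is closed and contains $D$. It therefore
contains $Y$, and equals $Y$ by finiteness. So $H$ is the stabilizer of $Y$, and
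is a subgroup.

\medskip\noindent{\bf A counting inequality.}
Define
\[
\Psi(D')=aT(D')-y^2b'-x^2c'=aE(D')+xy(|D'|-a).
\]
Thus $\Psi(D)=a\eta^2+2xyz>0$. We have $T(D')\le b'c'$ and
\[
(b'+c')(y^2b'+x^2c')-a^2b'c'=(yb'-xc')^2\ge0 .
\]
Hence $\Psi(D')\le0$ if $|D'|\le a$. Together with \eqref{eq:strict}, this shows
that $\Psi(D')\le\Psi(D)$ whenever $D'$ is contained in a translate of $D$.

Let $Z$ be either $D$ or $Y$. For $\gamma\notin H$ we have $|D\gamma\cap Z|<a$,
so $\sum_\gamma\Psi(D\gamma\cap Z)\le|H|\Psi(D)$. For $u\in A$ put
$d_{D'}(u)=|B'\cap u^{-1}C'|$, so that $T(D')=\sum_ud_{D'}(u)$. Since
$\sum_\gamma|R\gamma\cap R'|=|R||R'|$ for finite $R,R'\subseteq G$, we obtain
\begin{equation}\label{eq:double}
a\sum_{u\in A}d_D(u)d_Z(u)-y^2b\,b_Z-x^2c\,c_Z\le|H|\,\Psi(D).
\end{equation}

\medskip\noindent{\bf The lower bound on $|H|$.}
Take $Z=D$. By Cauchy--Schwarz, the left side of \eqref{eq:double} is at least
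$T(D)^2-y^2b^2-x^2c^2$. Substituting $T(D)=xy+az+\eta^2$ gives
\begin{multline*}
T(D)^2-y^2b^2-x^2c^2-2\eta\Psi(D)\\
=2xy(z-\eta)^2+2(x+y)\eta^2(z-\eta)+\eta^4-x^2y^2 .
\end{multline*}
On the range $\eta\le x\le y\le z$, the right side is increasing in $z$ and
concave in $x$. At $z=y$, its values for $x=y$ and $x=\eta$ are
\[
(y-\eta)^4\qquad\text{and}\qquad2\eta y(y-\eta)^2+\eta^2(y^2-\eta^2).
\]
Both are nonnegative. Hence $|H|\ge2\eta$.

\medskip\noindent{\bf The upper bound on $|H|$.}
As $a=s-z\le s-\eta$, it suffices to exclude $|H|>a$. In that case $b_Y$ and
$c_Y$ are multiples of $|H|$ which differ by less than $|H|$. So both equal
$m|H|$ for an integer $m\ge1$. The inequality $E(Y)>0$ now reads
\[
\sum_{u\in A}\big(m|H|-d_Y(u)\big)<xy .
\]
The terms are nonnegative and $d_D\le b$, so $\sum d_Dd_Y\ge m|H|T(D)-bxy$.
Taking $Z=Y$ in \eqref{eq:double} gives
\[
(m-1)|H|\Psi(D)\le abxy\le 2axyz<|H|\Psi(D).
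\]
Thus $m=1$. Since $e\in B\cap C$, this means $Y=(H,H)$. Then $B,C\subseteq H$
and $A\subseteq CB^{-1}\subseteq H$, so $G=H$. But then the complement of $Y$ is
empty, contrary to the claim above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pollard}]
Let $\Sigma=\sum\min(r,t)$, and suppose $\Sigma<t(a+b-t)$. Then
$0<t<\min(a,b)$. With $C=\{r>t\}$ and $f=\one_A$,
\[
E(B,C)=\sum(r-t)_+-(a-t)(b-t)=t(a+b-t)-\Sigma\ge1 .
\]
By Lemma~\ref{lem:E}(iii), the excess $\eta^2$ of $(A,B,C)$ is at least $1$, and
$E(B,C)=\eta^2-(x-t)^2$. Let $H$ be given by Theorem~\ref{thm:size}. Then
$|H|\ge2$ and $E(B,C)\le|H|^2/4$. Finally $a+b=s+x$, $x\ge\eta$ and
$|x-t|<\eta$, so
\[
\Sigma=t(s-\eta)+(x-\eta)(x+\eta-t)\ge t|H| .\qedhere
\]
\end{proof}

\section{Majorization and Rogozin-type theorems}\label{sec:major}

For an integrable $\varphi\ge0$ on a measure space, let $\varphi^\downarrow$ be
its decreasing rearrangement on $[0,\infty)$. We have
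\[
\int_0^m\varphi^\downarrow=\sup\Big\{\int\varphi h:\ 0\le h\le1,\ \int h\le m\Big\}.
\]
Write $\varphi\prec\varphi_1$ if $\int_0^m\varphi^\downarrow\le\int_0^m\varphi_1^\downarrow$
for all $m\ge0$. The two functions may live on different spaces. For counting
measures it is enough to check integer $m$. The Hardy--Littlewood inequality,
followed by two applications of the layer-cake formula, gives
\begin{equation}\label{eq:HL}
\varphi\prec\varphi_1,\quad\psi\prec\psi_1\quad\Longrightarrow\quad
\int\varphi\psi\le\int_0^\infty\varphi_1^\downarrow\psi_1^\downarrow .
\end{equation}

\subsection{Locally compact groups}

We first absorb the error term of Theorem~\ref{thm:riesz} into the length of one
interval.

\begin{lem}\label{lem:absorb}
In the setting of Theorem~\ref{thm:riesz}, suppose $\ell=a-\kappa(f)>0$. Then
\[
\frac{T(f,g,h)}a\le\frac{\Lambda(\ell,b,c)}\ell .
\]
\end{lem}

\begin{proof}
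The ratio $\Lambda(a,b,c)/a$ is the average of a symmetric decreasing function
over $[-a/2,a/2]$, so it is nonincreasing in $a$. This settles the case
$\delta\le0$. Otherwise let $\eta=\sqrt\delta$. Theorem~\ref{thm:riesz} gives
$a-2\eta\ge\ell$. By \eqref{eq:eta}, the lengths $(a-2\eta,b,c)$ are triangular,
with parameters $x-\eta$, $y-\eta$, $z+\eta$. By \eqref{eq:Lambda},
\[
a\Lambda(a-2\eta,b,c)-(a-2\eta)\big(\Lambda(a,b,c)+\eta^2\big)
=2\eta(x-\eta)(y-\eta)\ge0 .
\]
So $T/a\le\Lambda(a-2\eta,b,c)/(a-2\eta)\le\Lambda(\ell,b,c)/\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LC}]
There is nothing to prove if all $\ell_i$ vanish. Convolution on either side
with a probability measure does not increase a function in the order $\prec$.
So we may discard initial factors with $\ell_i=0$ and assume $\ell_1>0$. Let
$\varphi_n$ and $\varphi_n^\circ$ be the densities of $X_1\cdots X_n$ and
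$U_1+\dots+U_n$. The latter is symmetric decreasing, so it is enough to prove
$\varphi_n\prec\varphi_n^\circ$. This holds for $n=1$ because
$\varphi_1\le1/\ell_1$. In the inductive step we may assume $\ell_n>0$, by the
same remark on convolution.

Let $f$ be the density of $X_n$ divided by $M(X_n)$. Its integral is
$a=1/M(X_n)$, and $a-\kappa(f)=\ell_n$. Let $0\le h\le1$ have integral $c$, and
put
\[
\psi(u)=\EE\,h(uX_n)\quad(u\in G),\qquad
\psi^\circ(\xi)=\PP(|\xi+U_n|\le c/2)\quad(\xi\in\R).
\]
For $0\le g\le1$ with integral $b$, Lemma~\ref{lem:absorb} and \eqref{eq:sym}
give
\[
\int g\psi=\frac{T(g,f,h)}a\le\frac{\Lambda(\ell_n,b,c)}{\ell_n}
=\int_{-b/2}^{b/2}\psi^\circ .
\]
So $\psi\prec\psi^\circ$. By \eqref{eq:HL} and the inductive hypothesis,
\[
\int\varphi_nh=\int\varphi_{n-1}\psi\le\int_\R\varphi_{n-1}^\circ\psi^\circ
=\int_{-c/2}^{c/2}\varphi_n^\circ .\qedhere
\]
\end{proof}

\subsection{Discrete groups}

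We prove Theorems~\ref{thm:disc} and \ref{thm:p} together. For the first, let
$\Gamma=\Z$ and $p=\infty$. For the second, let $\Gamma=\Z/p\Z$ and
$\alpha_i=1/l_i$.

Let $r_{a,b}$ be the convolution of the indicators of two intervals in $\Gamma$,
of lengths $a,b\le p$. For an integer $1\le t\le\min(a,b)$, the set
$\{r_{a,b}\ge t\}$ is all of $\Gamma$ if $t\le a+b-p$. Otherwise it is an
interval of length $a+b+1-2t$, whose midpoint does not depend on $t$. We use
three consequences.

First, intervals give equality in \eqref{eq:pollard}. Second, the sum
$\Theta(a,b,c)$ of the $c$ largest values of $r_{a,b}$ is the maximum of $T$
over intervals of lengths $a,b,c$, and so is symmetric in $a,b,c$. Third, call a
function \emph{symmetric unimodal} if its superlevel sets, other than $\Gamma$,
are concentric intervals. This class is closed under convolution. Two such
functions can be translated so that their midpoints are within $1/2$ of each
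other. All their superlevel sets are then nested, and
\begin{equation}\label{eq:align}
\sum_\Gamma\varphi\psi=\int_0^\infty\varphi^\downarrow\psi^\downarrow .
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:disc} and \ref{thm:p}]
Let $L_i$ be independent random integers associated with $\alpha_i$ as in the
introduction. Let $\varphi_n$ be the law of $X_1\cdots X_n$. Let
$\varphi_n^\circ$ be the convolution of the uniform laws on intervals of lengths
$L_1,\dots,L_n$ in $\Gamma$; this is a random function. We show that
\begin{equation}\label{eq:major}
\varphi_n\prec\EE\,(\varphi_n^\circ)^\downarrow .
\end{equation}
This gives Theorem~\ref{thm:p} directly. It also gives Theorem~\ref{thm:disc},
because conditionally on the $L_i$ the interval $(-m/2,m/2]$ carries the $m$
largest atoms of $V_1+\dots+V_n$.

For $n=0$ both laws are point masses. For the inductive step, fix $B\subseteq G$
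of size $m\le p$, and put $\psi(u)=\PP(uX_n\in B)$. Let $h_0$ be the law of
$X_n$ divided by $\alpha_n$. For $A\subseteq G$ of size $j\le p$, put
$r=\one_{A^{-1}}*\one_B$. For every integer $0\le t\le\min(j,m)$,
\[
\sum_G(r-t)_+h_0\le\sum_\Gamma(r_{j,m}-t)_+ .
\]
For $\Gamma=\Z$ this is Proposition~\ref{prop:weighted}. For $\Gamma=\Z/p\Z$ it
follows from Corollary~\ref{cor:pollard} and $h_0\le1$. Write
$1/\alpha_n=k+\theta$ with $k$ an integer and $0\le\theta<1$, and let $t$ be the
$\lceil1/\alpha_n\rceil$-th largest value of $r_{j,m}$. Then
\begin{align*}
\sum_{u\in A}\psi(u)=\alpha_n\sum rh_0
&\le\alpha_n\Big((k+\theta)t+\sum(r_{j,m}-t)_+\Big)\\
&=\alpha_n\big((1-\theta)\Theta(j,m,k)+\theta\,\Theta(j,m,k+1)\big)
=\EE\,\frac{\Theta(m,L_n,j)}{L_n},
\end{align*}
where the term with $k+1$ is omitted if $\theta=0$. Since also $\sum_G\psi=m$,
we have $\psi\prec\EE\,(\psi^\circ)^\downarrow$ with $\psi^\circ=r_{m,L_n}/L_n$.
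Now \eqref{eq:HL}, the independence of the $L_i$, and \eqref{eq:align} give
\[
\PP(X_1\cdots X_n\in B)=\sum\varphi_{n-1}\psi
\le\EE\int_0^\infty(\varphi_{n-1}^\circ)^\downarrow(\psi^\circ)^\downarrow
\le\EE\int_0^m(\varphi_n^\circ)^\downarrow .
\]
For $m>p$ the last expression equals $1$. This proves \eqref{eq:major}.
\end{proof}

In torsion-free groups we can rearrange non-uniform laws as well.

\begin{cor}\label{cor:rearr}
Let $G$ be discrete and torsion-free. Let $Y_1,\dots,Y_n$ be independent
integer-valued variables with symmetric unimodal laws. Let $X_1,\dots,X_n$ be
independent and $G$-valued, the atoms of $X_i$ having the same masses as those
of $Y_i$. Then the law of $X_1\cdots X_n$ is majorized by that of
$Y_1+\dots+Y_n$. Consequently the R\'enyi entropies of every order
$q\in[0,\infty]$ satisfy
\[
H_q(X_1\cdots X_n)\ge H_q(Y_1+\dots+Y_n).
\]
\end{cor}

\begin{proof}
Write the law of each $X_i$ as a mixture of the uniform laws on its superlevel
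sets. Apply Theorem~\ref{thm:disc} to each choice of components, and average.
The corresponding mixture of centred uniform laws is the law of a translate of
$Y_i$. The last assertion follows from the Schur concavity of $H_q$.
\end{proof}

\section{Quantitative bounds}\label{sec:quant}

\subsection{Locally compact groups}

Ball's cube slicing theorem \cite{Bal} states that
$M^{-2}(U_1+\dots+U_n)\ge\frac12\sum\ell_i^2$ for independent uniform variables
on intervals of lengths $\ell_i$. Bobkov and Chistyakov \cite{BC} combined it
with Rogozin's theorem on $\R$. Combining it with Theorem~\ref{thm:LC} gives an
$\infty$-R\'enyi entropy power inequality on $G$.

\begin{cor}
For independent $G$-valued random variables,
\[
M^{-2}(X_1\cdots X_n)\ge\frac12\sum_{i=1}^n\big(1-Q(X_i)\big)^2M^{-2}(X_i).
\]
\end{cor}

Equality holds for two identically distributed uniform variables on a real
interval. We can also bound the multiplicative energy of a set.

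\begin{cor}
If $A\subseteq G$ has finite measure $a$, then
\[
\|\one_A*\one_A\|_2^2\le\tfrac23a^3+\tfrac12a\,\kappa(A)^2 .
\]
\end{cor}

\begin{proof}
Let $r=\one_A*\one_A$ and $0<t<a$. Theorem~\ref{thm:riesz} and
Lemma~\ref{lem:E}(iii), applied to $(A,A,\{r>t\})$, give
$\int(r-t)_+\le(a-t)^2+\kappa(A)^2/4$. Now use $r^2=2\int_0^a(r-t)_+\,dt$.
\end{proof}

Thus a set with energy greater than $(\frac23+\epsilon)a^3$ has more than the
proportion $\sqrt{2\epsilon}$ of its measure in one coset of a compact open
subgroup. Real intervals show that the threshold $\frac23$ is optimal.

\subsection{Discrete groups}

Mattner and Roos \cite{MR} proved that, for $n>2$ and $l\ge2$, every atom of a
sum of $n$ independent uniform variables on $\{1,\dots,l\}$ is smaller than
$\sqrt{6/(\pi(l^2-1)n)}$. In \cite{MMX} this bound was extended to
integer-valued variables with atoms at most $1/l$. Theorem~\ref{thm:disc}
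extends it to all discrete groups.

\begin{cor}
Let $n>2$ and $l\ge2$ be integers. Let $X_1,\dots,X_n$ be independent random
elements of a discrete group, each giving probability at most $1/l$ to every
coset of every finite subgroup. Then
\[
\sup_\gamma\PP(X_1\cdots X_n=\gamma)<\sqrt{\frac6{\pi(l^2-1)n}} .
\]
\end{cor}

By the local central limit theorem, the constant is best possible in every group
that contains an element of infinite order.

\end{document}
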